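\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{rks}[rk]{Remarks}

\newcommand{\sM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}
\title{Motivic zeta functions and the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Fix a field $K$ of characteristic $0$ and a $K$-linear pseudo-abelian symmetric monoidal category $\sM$. The classes in $K_0(\sM)$ of the symmetric powers of an object $M$ are the coefficients of its \emph{zeta function}
\[Z(M,T)=\sum_{j\ge 0}[S^jM]\,T^j.\]

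For a pure motive which is finite-dimensional in the sense of Kimura and O'Sullivan, this series is rational by a result of Andr\'e \cite[13.3.3.1]{andre}, extended to arbitrary $\sM$ by Heinloth \cite[Lemma 4.1]{heinloth}. Functional equations were found by Kapranov for curves \cite{kapranov} and by Heinloth for abelian varieties. Kahn then obtained one for every finite-dimensional object of a rigid category (\cite[Theorem 1]{kahn}, see also \cite{kahn2}). We give a simpler proof of his result, which is Theorem \ref{t1} below.

Kahn compares the two sides of the equation coefficient by coefficient. This takes two ingredients. The first is the invertibility of the last nonzero exterior power $\Lambda^mM$, which he deduces from Kimura's theory of finite-dimensional and $1$-dimensional objects \cite{kim1,kim2}. The second is the perfectness of the pairings $\Lambda^iM\otimes\Lambda^{m-i}M\to\Lambda^mM$. Both are also needed for symmetric powers. The verification of perfectness is left to the reader in \cite{kahn}; in a more general and precise form, and with invertibility as an input, it is the subject of a paper of Masdeu and Seveso \cite{ms}. One can also import the two facts from representations of $GL_m$ through invariant theory, in the manner of O'Sullivan \cite{os}.

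Our proof needs neither ingredient. We divide one zeta function by the other. If $M$ is positive or negative, the quotient is
\[\frac{Z(M^*,T^{-1})}{Z(M,T)}=\sum_{i,j\ge 0}(-1)^i[\Lambda^iM\otimes S^jM^*]\,T^{i-j}.\]
The coefficient of $T^k$ is the alternating sum of the terms of a Koszul complex, and a four-term expansion shows that this complex is contractible unless $k$ is the Euler characteristic of $M$ (Lemma \ref{l1}). So the quotient is a monomial, and this is the functional equation.

The complex is classical: Manin uses it to describe the Berezinian \cite[Ch.~3]{manin}, and Lyubashenko studied it in symmetric monoidal categories \cite{lyu}. The homotopy is not new either; for Hecke symmetries, see Gurevich \cite{gur} and Lyubashenko--Sudbery \cite[\S 3]{ls}. Statements akin to the functional equation also occur in that circle of ideas: the reciprocity of Poincar\'e series \cite{gur,dh}, and the expansions of the Berezinian at zero and infinity \cite{kv}. What we add is the observation that the homotopy by itself gives Kahn's theorem. We verify it directly in $\sM$, and use no result from these papers.

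\section{The Koszul complex}
As in \cite{kahn}, $\sM$ is from now on rigid, with $\End(\1)=K$. We write $M^*$ for the dual of $M$ and $\chi(M)\in K$ for the trace of $1_M$. An object is \emph{positive} if one of its exterior powers vanishes, and \emph{negative} if one of its symmetric powers vanishes; all higher powers of the same kind then vanish too. Since $\Lambda^i$ and $S^j$ commute with duality, both properties pass from $M$ to $M^*$. For $i,j\ge 0$, put
\[C^{i,j}=\Lambda^iM\otimes S^jM^*.\]
If $M$ is positive or negative, each diagonal $i-j=k$ carries only finitely many nonzero $C^{i,j}$.

\begin{lemma}\label{l1}
Let $M$ be positive or negative. For every integer $k\ne\chi(M)$,
\[\bigoplus_{\substack{i-j=k\\ i\text{ even}}}C^{i,j}\;\simeq\bigoplus_{\substack{i-j=k\\ i\text{ odd}}}C^{i,j}.\]
\end{lemma}

\begin{proof}
We use four operations in the middle of $M^{\otimes i}\otimes (M^*)^{\otimes j}$: the coevaluation $\eta$ inserts a pair $M\otimes M^*$, the evaluation $\eps$ removes one, $\sigma$ switches the last two factors $M$, and $\tau$ switches the first two factors $M^*$. Whenever they are defined,
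\begin{gather}
\eps\eta=\chi(M),\qquad \eps\sigma\eta=\eps\tau\eta=1,\label{eq1}\\
\eps\sigma\tau\eta=\eta\eps,\qquad \sigma\tau\eta^2=\eta^2,\qquad \eps^2\sigma\tau=\eps^2.\label{eq2}
\end{gather}
Indeed, \eqref{eq1} consists of the definition of $\chi(M)$ and the two axioms for a dual, and \eqref{eq2} holds because $\sigma\tau$ exchanges the two innermost pairs $M\otimes M^*$.

Let $a_i$ and $s_j$ be the antisymmetrising and symmetrising projectors. In every bidegree, write $p=a_i\otimes s_j$ for the projector with image $C^{i,j}$. In bidegree $(i+1,j+1)$ we also have $q=a_i\otimes 1_{M\otimes M^*}\otimes s_j$. Clearly $q\eta=\eta p$, $\eps q=p\eps$ and $pq=qp=p$, hence $p\eta p=p\eta$ and $p\eps p=\eps p$. Define
\[d=p\eta:C^{i,j}\to C^{i+1,j+1},\qquad h=ij\,\eps p:C^{i,j}\to C^{i-1,j-1}.\]
(Here and below, a term with coefficient $0$ is read as $0$.) Since $p\sigma\tau=\sigma\tau p=-p$, \eqref{eq2} gives $p\eta^2=0$ and $\eps^2p=0$. Thus $d^2=h^2=0$.

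The group $\fS_{i+1}$ is the disjoint union of $\fS_i$ and $\fS_i\sigma\fS_i$, which have $i!$ and $i\cdot i!$ elements. Therefore $(i+1)a_{i+1}=a_i(1-i\sigma)a_i$, and likewise $(j+1)s_{j+1}=s_j(1+j\tau)s_j$. So on $C^{i,j}$,
\begin{align*}
hd=(i+1)(j+1)\,\eps p\eta&=\eps q\,(1-i\sigma)(1+j\tau)\,q\eta\\
&=p\,\eps(1-i\sigma+j\tau-ij\,\sigma\tau)\eta\,p\\
&=p\,(\chi(M)-i+j-ij\,\eta\eps)\,p\\
&=\chi(M)-(i-j)-dh.
\end{align*}
On $\bigoplus_{i-j=k}C^{i,j}$, the square of $d+h$ is thus the nonzero scalar $\chi(M)-k$. So $d+h$ is an automorphism, and it reverses the parity of $i$.
\end{proof}

The following well-known fact (\cite{kim1}, \cite[9.1.7]{akos}) is a special case.

\begin{cor}\label{c1}
a) If $M$ is positive and $\Lambda^mM$ is its last nonzero exterior power, then $\chi(M)=m$.\\
b) If $M$ is negative and $S^nM$ is its last nonzero symmetric power, then $\chi(M)=-n$.
\end{cor}

\begin{proof}
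The diagonal $k=m$ (resp.\ $k=-n$) carries exactly one nonzero object, namely $C^{m,0}$ (resp.\ $C^{0,n}$). So the conclusion of Lemma \ref{l1} fails for this $k$.
\end{proof}

\section{The functional equation}
Put $R=K_0(\sM)$ and $E(M,T)=\sum_{i\ge0}[\Lambda^iM](-T)^i$. We recall the two standard identities behind the rationality of the zeta function (\cite[\S 13.3]{andre}, \cite[\S 4]{heinloth}; see also Remark \ref{r1} a)). For all $M,N\in\sM$,
\begin{equation}\label{eq3}
Z(M\oplus N,T)=Z(M,T)Z(N,T),\qquad E(M,T)Z(M,T)=1.
\end{equation}

Let $M$ be \emph{finite-dimensional}: $M\simeq M^+\oplus M^-$ with $M^+$ positive and $M^-$ negative. We fix any such decomposition. By \eqref{eq3}, $Z(M,T)=Z(M^-,T)/E(M^+,T)$ is a quotient of polynomials with constant term $1$. These are not zero divisors, so $Z(M,T)$ defines a unit in the total ring of fractions of $R[T,T^{-1}]$. The substitution $T\mapsto T^{-1}$ and the functional equation are understood in this ring.

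\begin{defn}\label{d1}
Set $\chi^\pm(M)=\chi(M^\pm)$. The \emph{determinant} of $M$ is
\[\det(M)=\Lambda^{\chi^+(M)}(M^+)\otimes S^{-\chi^-(M)}(M^-)^*.\]
\end{defn}

Kahn writes an inverse in place of the dual. The two agree by Proposition \ref{p1} below, which plays no part in the following proof.

\begin{thm}[Kahn]\label{t1}
For every finite-dimensional $M\in\sM$,
\[Z(M^*,T^{-1})=(-1)^{\chi^+(M)}[\det(M)]\,T^{\chi(M)}Z(M,T).\]
\end{thm}

\begin{proof}
By \eqref{eq3}, the equation for $M$ is the product of those for $M^+$ and $M^-$. So let $M$ be positive (resp.\ negative). In $R((T^{-1}))$ (resp.\ $R((T))$) we may form the product
\[E(M,T)\sum_{j\ge0}[S^jM^*]\,T^{-j}=\sum_k\Big(\sum_{i-j=k}(-1)^i[C^{i,j}]\Big)T^k.\]
By Lemma \ref{l1} only the diagonal $k=\chi(M)$ contributes, and by Corollary \ref{c1} this diagonal has a single nonzero term.

1. If $M$ is positive, the term is $C^{\chi(M),0}=\det(M)$. Multiplying by $E(M^*,T^{-1})$, we get the identity of Laurent polynomials
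\[E(M,T)=[\det(M)]\,(-T)^{\chi(M)}E(M^*,T^{-1}).\]
As $E=1/Z$, this is the claim.

2. If $M$ is negative, the term is $C^{0,-\chi(M)}=\det(M)$. Multiplying by $Z(M,T)$, we get the identity of Laurent polynomials
\[Z(M^*,T^{-1})=[\det(M)]\,T^{\chi(M)}Z(M,T).\qedhere\]
\end{proof}

\begin{rks}\label{r1}
a) For completeness, here is why \eqref{eq3} holds. The first identity is the binomial formula $S^r(M\oplus N)\simeq\bigoplus_{i+j=r}S^iM\otimes S^jN$. For the second, let $r>0$ and write $\Lambda^iM\otimes S^{r-i}M\simeq(V_i\otimes M^{\otimes r})^{\fS_r}$, where $V_i$ is induced from the character $\sgn\times1$ of $\fS_i\times\fS_{r-i}$. If $g\in\fS_r$ has $c$ cycles, its trace on $\sum(-1)^i[V_i]$ is
\[\sum_{I\subseteq\{1,\dots,r\},\ gI=I}(-1)^{|I|}\sgn(g|_I)=(1-1)^c=0.\]
Hence $\bigoplus_{i\text{ even}}V_i\simeq\bigoplus_{i\text{ odd}}V_i$, and the coefficient of $T^r$ in $EZ$ vanishes.\\
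b) Comparing coefficients in cases 1 and 2 gives the duality between complementary exterior or symmetric powers as an equality in $K_0(\sM)$. The isomorphisms of objects of \cite{kahn,ms} are never constructed.
\end{rks}

\section{The determinant}
To identify Definition \ref{d1} with that of \cite{kahn}, we check that top powers are invertible. This is deduced in \cite[Lemma 1]{kahn} from \cite{kim2}; it is also a consequence of Lemma \ref{l1}.

\begin{prop}\label{p1}
Let $L$ be the last nonzero exterior power of a positive object $M$, or the last nonzero symmetric power of a negative object $M$. Then $L\otimes L^*\simeq\1$. In particular, all determinants are invertible.
\end{prop}

\begin{proof}
Write $L=P^rM$, with $P=\Lambda$ or $S$. By the binomial formula, multiplication identifies $L\otimes L$ with $P^{2r}(M\oplus M)$, on which $GL_2(K)$ acts. The matrix $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ acts by the scalar $(-1)^r$, hence so does its conjugate $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Up to sign, the latter acts as the switch of $L\otimes L$. So this switch is $\pm1$, that is, $\Lambda^2L=0$ or $S^2L=0$. As $L\neq0$, Corollary \ref{c1} gives $\chi(L)=\pm1$. Lemma \ref{l1} for $L$ and $k=0$ now reads $\1\simeq L\otimes L^*$.
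\end{proof}

\begin{thebibliography}{99}

\bibitem{andre} Y. Andr\'e, \emph{Une introduction aux motifs (motifs purs, motifs mixtes, p\'eriodes)}, Panoramas et Synth\`eses 17, SMF, 2004.

\bibitem{akos} Y. Andr\'e, B. Kahn, \emph{Nilpotence, radicaux et structures mono\"\i dales} (with an appendix by P. O'Sullivan), Rend. Sem. Mat. Univ. Padova 108 (2002), 107--291.

\bibitem{dh} N. P. Dung, P. H. Hai, \emph{On the Poincar\'e series of quadratic algebras associated to Hecke symmetries}, arXiv:math/0305116.

\bibitem{gur} D. I. Gurevich, \emph{Algebraic aspects of the quantum Yang--Baxter equation}, Leningrad Math. J. 2 (1991), 801--828.

\bibitem{heinloth} F. Heinloth, \emph{A note on functional equations for zeta functions with values in Chow motives}, Ann. Inst. Fourier 57 (2007), 1927--1945.

\bibitem{kahn} B. Kahn, \emph{Motivic zeta functions of motives}, arXiv:math/0606424.

\bibitem{kahn2} B. Kahn, \emph{Zeta functions and motives}, Pure Appl. Math. Q. 5 (2009), 507--570.

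\bibitem{kapranov} M. Kapranov, \emph{The elliptic curve in the S-duality theory and Eisenstein series for Kac--Moody groups}, arXiv:math/0001005.

\bibitem{kv} H. M. Khudaverdian, Th. Th. Voronov, \emph{Berezinians, exterior powers and recurrent sequences}, arXiv:math/0309188.

\bibitem{kim1} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005), 173--201.

\bibitem{kim2} S.-I. Kimura, \emph{A note on finite dimensional motives}, in Algebraic cycles and motives, vol. 2, LMS Lecture Note Ser. 344, Cambridge Univ. Press, 2007.

\bibitem{lyu} V. V. Lyubashenko, \emph{The Berezinian in some monoidal categories}, Ukrainian Math. J. 38 (1986).

\bibitem{ls} V. Lyubashenko, A. Sudbery, \emph{Quantum supergroups of $GL(n|m)$ type: differential forms, Koszul complexes and Berezinians}, arXiv:hep-th/9311095.

\bibitem{manin} Yu. I. Manin, \emph{Gauge field theory and complex geometry}, Grundlehren Math. Wiss. 289, Springer, 1988.

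\bibitem{ms} M. Masdeu, M. A. Seveso, \emph{Poincar\'e duality isomorphisms in tensor categories}, arXiv:1409.1895.

\bibitem{os} P. O'Sullivan, \emph{The structure of certain rigid tensor categories}, C. R. Math. Acad. Sci. Paris 340 (2005), 557--562.

\end{thebibliography}
\end{document}
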